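# On the Delay Equation behind the Band-Merging Tongue of Globally Coupled Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collective motion of globally coupled logistic maps near the band-merging point is determined in the limit of weak coupling $\epsilon$. We prove that the slow envelope of the mean field obeys an explicit delay differential equation, and that it settles on a limit cycle of this equation. The amplitude is asymptotically proportional to $\epsilon\ln^2(1/\epsilon)$, the period to $\ln(1/\epsilon)$, and the width of the tongue in parameter space to $\epsilon^2\ln^2(1/\epsilon)$. All prefactors are identified. Oscillating and quiescent states coexist next to both edges of the tongue. The results hold for initial distributions near equilibrium: over $\epsilon^{-1/6}$ steps in the deterministic model, and for all time under microscopic noise as small as $\epsilon^{5/2}$.

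## 1 Introduction

A large population of chaotic elements need not average out. Kaneko found that the mean field of desynchronized, globally coupled maps keeps fluctuating as the population grows [1,2]. Pikovsky and Kurths traced this to the nonlinear evolution of the one-element distribution [3]. For logistic elements with coupling $\epsilon$, simulations [2] and the analysis of Ershov and Potapov [4] point to an amplitude proportional to $\epsilon$.

Shibata and Kaneko [5] observed numerically that the motion is strongest in tongues of the parameter plane. Their main example is the period-2 tongue, which grows from the band-merging point. They explained the oscillation qualitatively: the mean field drives each band in turn into crisis, and population flows back and forth. They also reported hysteresis at the edge of a tongue and a tongue width proportional to $\epsilon$ times the amplitude. Their data suggested that the amplitude is not linear in $\epsilon$, but the true law and a closed equation for the motion were left open. Microscopic noise was later seen to simplify the motion [6].

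The rigorous theory of mean-field coupled maps has mostly treated expanding or hyperbolic elements, for which weak coupling gives an attracting stationary state [7–9]. It does not cover the critical point of the logistic map.

The purpose of this paper is to solve the period-2 tongue asymptotically, with proofs. The key is a delay. An element that changes band does so next to the unstable fixed point, and it stays there for a time of order $\ln(1/\epsilon)$ before the mean field registers the change. We know of no earlier derivation of the resulting equation or scaling laws.

Several ingredients are known. The square-root law for the flow between bands at a crisis is in [10]. The expanding coordinate at band merging goes back to Ruelle [11]. The square-root spikes of the invariant density and the $1/2$-Hölder response to a static perturbation are studied in [12,13], and finite-time statistical stability in [14]. Periodic solutions of odd delay equations were obtained from a planar Hamiltonian system by Kaplan and Yorke [15], who also introduced phase-plane comparison for their stability [16]. López-Nieto [17] relates stability to the slope of the period function for $C^2$, strictly monotone feedback. Our feedback is not Lipschitz and may have a flat part, so we prove what we need directly.

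Section 2 introduces the model and Section 3 states the results. Section 4 computes the response of the distribution to a prescribed mean field, and Section 5 makes it self-consistent. Section 6 treats the bifurcations of the delay equation. Section 7 completes the proofs, and Section 8 gives a summary and discussion.

## 2 Globally Coupled Logistic Map near Band Merging

The model is
$$x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\epsilon h_n+\sigma\xi_n(i),\qquad h_n=\frac1N\sum_{j=1}^Nf(x_n(j)),\tag{1}$$
with $f(x)=1-ax^2$. The $\xi_n(i)$ are independent and uniform on $[-1,1]$. The model of [5] has $\sigma=0$. We take $N\to\infty$ first, so that $h_n$ is an average over the one-element distribution.

Let $p=0.839\ldots$ be the real root of $p^3+2p^2=2$, and put
$$c=p+p^2=1.543\ldots,\qquad \Lambda=2p,\qquad q(y)=c-y^2 .$$
This is the band-merging map. Its critical orbit is $0\to c\to-p\to p$, where $p$ is fixed. It exchanges the bands $L=[-p,p]$ and $R=[p,c]$. We write $S=\{-p,p,c\}$.

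Set $y=a(1-\epsilon)x$, $\kappa=\epsilon/(1-\epsilon)$ and $\sigma'=a(1-\epsilon)\sigma$. If $\rho_n$ is the distribution of $y_n$, then (1) becomes
$$y_{n+1}=q(y_n)+\delta_n+\sigma'\xi_n,\qquad \delta_n=a(1-\epsilon)-c-\kappa Q_n,\qquad Q_n=\int y^2\,d\rho_n.\tag{2}$$

Define the weight
$$w(y)=(p^2-y^2)^{-1/2}\ \text{ on }L,\qquad w(y)=\sqrt{p/2}\,\big((y-p)(c-y)\big)^{-1/2}\ \text{ on }R .$$
The ratio $|q'(y)|\,w(q(y))/w(y)$ equals $\sqrt\Lambda$ on $L$. On $R$ it equals $2y\,[\tfrac p2(y+p)(y+c)]^{-1/2}$, which increases from the value $\sqrt\Lambda$ at $p$. So in the coordinate $\int w\,dy$, the second iterate of $q$ is an expanding map of each band with two smooth full branches.

Such a map has a smooth positive invariant density, to which all densities of bounded variation converge exponentially in the variation norm [18]. Let $\mu_L,\mu_R$ be these invariant probability densities in the variable $y$, and put
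$$\mu=\tfrac12(\mu_L+\mu_R),\qquad \nu=\tfrac12(\mu_L-\mu_R).$$
The Perron–Frobenius operator $P$ of $q$ satisfies $P\mu=\mu$ and $P\nu=-\nu$. The density $\mu$ is smooth off $S$. Near $S$ it consists of monotone inverse-square-root spikes.

We need the constants
$$\bar Q=\int y^2\mu,\qquad D=-\int y^2\nu,\qquad \gamma_\pm=2c\mp1-\frac1{\Lambda\pm1},\qquad \Gamma=\gamma_-D\,\mu(0)\sqrt{2/c}.$$
Here $\gamma_+=1.71\ldots$ and $\gamma_-=2.61\ldots$. Also $D>0$, because $y^2$ is larger on $R$ than on $L$.

Let $\tau$ be the least positive integer with $\Lambda^\tau(\Gamma\kappa\tau)^2\ge1$, and put $\zeta=\Gamma\kappa\tau$ and $\eta=\zeta^2$. Then
$$\eta\asymp\Lambda^{-\tau},\qquad \tau\sim\frac{2\ln(1/\epsilon)}{\ln\Lambda}.\tag{3}$$

## 3 Collective Motion in the Period-2 Tongue

Fix a real number $s$, and choose the nonlinearity by
$$a(1-\epsilon)=c+\kappa\bar Q+s\eta/\gamma_+.\tag{4}$$
Define the *envelope* $X_n=(-1)^n\gamma_-\kappa(\bar Q-Q_n)/\eta$. Then, exactly,
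$$\delta_n=\eta\Big(\frac s{\gamma_+}+(-1)^n\frac{X_n}{\gamma_-}\Big),\qquad h_n=\bar h+(-1)^n\Delta\,X_n,\tag{5}$$
where
$$\bar h=1-\frac{\bar Q}{a(1-\epsilon)^2},\qquad \Delta=\frac{\Gamma^2\kappa\tau^2}{\gamma_-a(1-\epsilon)^2}.$$

Fix also a real number $X_*$. The initial distribution may be any probability measure on $[-p,c]$ with
$$\|\rho_0-\mu-m_0\nu\|\le\zeta,\qquad m_0=\frac{\eta X_*}{\gamma_-\kappa D}.\tag{6}$$
Here $\|\cdot\|$ is the total variation norm of a measure, that is, the $L^1$ norm of a density. The number $m_0$ is the population imbalance between the bands.

We consider times $n\le n_\epsilon$ in two cases.

* **Deterministic case:** $\sigma=0$ and $n_\epsilon=\lfloor\epsilon^{-1/6}\rfloor$.
* **Weakly noisy case:** $\epsilon^{5/2}\le\sigma\le\epsilon^2$ and $n_\epsilon=\infty$.

Both theorems hold in both cases, uniformly in the allowed $\sigma$ and $\rho_0$.

**Theorem 1.** *Let $X(t)=X_*$ for $t\le1$, and for $t>1$ let*
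$$\dot X(t)=-g(X(t-1)),\qquad g(x)=\sqrt{(s+x)_+}-\sqrt{(s-x)_+}\,.\tag{7}$$
*For every $t_1$, $\ \max_{n\le t_1\tau}|X_n-X(n/\tau)|\to0$ as $\epsilon\to0$.*

To describe longer times, say that the envelope *settles on* a family $\mathcal W$ of functions if
$$\lim_{t_0\to\infty}\ \limsup_{\epsilon\to0}\ \sup_{t_0\tau\le n\le n_\epsilon}\ \inf_{W\in\mathcal W}\ \max_{0\le j\le8\tau}|X_{n-j}-W(-j/\tau)|=0 .$$
Put
$$\beta=\int_0^1(1-x^{3/2})^{-1/3}dx=1.36\ldots,\qquad s_-=-\frac1{8\beta},\qquad s_H=\frac4{\pi^2}.$$
A third constant $s_+>s_H$ is defined by a quadrature in Lemma 4.

**Theorem 2.** *For $s_-<s<s_+$, Eq. (7) has a solution $W_s$ of minimal period 4, given by quadrature in Section 6.1, with $W_s(t+2)=-W_s(t)$. The long-time behavior of the envelope is as follows.*

1. *If $0\le s\le s_H$, it settles on the translates of $W_s$ for every $X_*\ne0$.*
2. *If $s_-<s<0$ or $s_H<s<s_+$, it settles on the translates of $W_s$ when $|X_*|$ is large enough, and on the constants when $|X_*|$ is small enough.*
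3. *If $s<s_-$ or $s>s_+$, it settles on the constants for every $X_*$.*

*For $s>0$ the only constant that occurs is zero.*

Thus the tongue is the interval $s_-<s<s_+$, with a bistable zone inside each edge. By (3)–(5), its scaling laws are
$$\Delta\sim\frac{4\Gamma^2}{c\,\gamma_-\ln^2\Lambda}\;\epsilon\ln^2\frac1\epsilon,\qquad \text{period}\sim\frac8{\ln\Lambda}\ln\frac1\epsilon,\qquad \text{width in }a\sim\frac{4\Gamma^2(s_+-s_-)}{\gamma_+\ln^2\Lambda}\;\epsilon^2\ln^2\frac1\epsilon .\tag{8}$$
In the oscillating state, the mean square deviation of $h_n$ is $\Delta^2\big(\tfrac14\int_0^4W_s^2\,dt+o(1)\big)$.

## 4 Distribution Dynamics under a Prescribed Mean Field

In this section $(\delta_n)$ is an arbitrary sequence with $|\delta_n|+\sigma'\le C_0\eta$, so the evolution of $\rho_n$ is linear. Constants depend only on $C_0$, and $\epsilon$ is small. The noise is absent until Section 4.4.

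Write $q_n=q+\delta_n$, and let $P_{k,n}$ push measures from time $k$ to time $n$. Thus $P_{n,n+1}=\Theta_{\delta_n}P$, where $\Theta_\delta$ is translation by $\delta$. These operators do not increase $\|\cdot\|$. All $q_n$ preserve the interval $I=[c_--c_+^2,\,c_+]$, where $c_\pm=c\pm C_0\eta$. This interval extends beyond $[-p,c]$ by $O(\eta)$.

Put $T=\epsilon^{-1/6}$ and $\omega=(T\zeta)^{1/4}$. Then
$$\tau T\omega=O(\tau^{5/4}\epsilon^{1/24})\to0.\tag{9}$$

### 4.1 Relaxation within the Bands

For $\psi$ supported in $[-p,c]$, let $\|\psi\|_w=\operatorname{Var}(\psi/w)$, with the variation taken over $\mathbb R$. This norm is at most $C\operatorname{Var}\psi$. It controls $\|\psi\|$ and the supremum of $|\psi|$ near $0$.

**Lemma 1.** *There is $\theta<1$ such that*
$$P_{k,k+j}\psi=\Big(\int\psi\Big)\mu+(-1)^j\Big(\int_L\psi-\int_R\psi\Big)\nu+\psi'+\psi'',$$
*with $\|\psi'\|_w\le C\theta^j\|\psi\|_w$ and $\|\psi''\|\le Cj\zeta\|\psi\|_w$. For $\psi=\mu$ or $\nu$, one has $\psi'=0$.*

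*Proof.* For $P^j\psi$ this holds with $\psi''=0$, by the exponential convergence quoted in Section 2.

The part of $\psi$ within distance $\eta$ of $S$ has mass at most $C\zeta\|\psi\|_w$. The rest has variation at most $C\zeta^{-1}\|\psi\|_w$. Since $\|\Theta_\delta\phi-\phi\|\le|\delta|\operatorname{Var}\phi$, we get $\|\Theta_{\delta_n}\psi-\psi\|\le C\zeta\|\psi\|_w$. Apply this to each term of
$$P_{k,k+j}-P^j=\sum_{i=0}^{j-1}P_{k+i+1,k+j}(\Theta_{\delta_{k+i}}-1)P^{i+1}.\qquad\square$$

### 4.2 Internal Crisis and the Flow between Bands

The boundary between the bands is now an orbit $p_n$, with $p_{n+1}=q_n(p_n)$. It is the fixed point of the contraction $(p_n)\mapsto(\sqrt{c+\delta_n-p_{n+1}})$ on sequences near $p$. Therefore
$$p_n=p+\sum_{i\ge0}(-1)^i\Lambda^{-i-1}\delta_{n+i}+O(\eta^2).$$

We use the following local fact, in which $r_0$ is a small constant.

**(F)** *Let an interval lie within distance $r\ge\eta$ of a point of $S$, and let $r\Lambda^j\le r_0$. Its image after $j$ steps lies within $Cr\Lambda^j$ of $S$, and within that distance of $p$ if $j\ge2$. The $j$-step map is monotone on it. The modulus of its derivative is $\asymp\Lambda^j$, and the logarithm of this modulus has variation $O(1)$.*

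Indeed, the interval is near $p$ after at most two steps. From then on $|y_{n+1}-p_{n+1}|=|y_n+p_n|\,|y_n-p_n|$, so distances to $p_n$ grow geometrically. Both $|y_n+p_n|$ and $|q'(y_n)|$ equal $\Lambda(1+O(\eta+|y_n-p_n|))$, and these errors have a bounded sum over the $O(\tau)$ steps involved. The lengths of the images also have a bounded sum, which gives the last assertion.

Define the imbalance of a density by $M_n(\psi)=\int\operatorname{sgn}(p_n-y)\psi(y)\,dy$. Since $p_{n+1}-q_n(y)=y^2-p_n^2$, every point changes side at each step, except those with $y<-p_n$. For $\psi$ supported in $I$, this gives
$$M_{n+3}(P_{n,n+3}\psi)=-M_{n+2}(P_{n,n+2}\psi)+2\int_{Z_n}\psi,\tag{10}$$
where $Z_n=\{y\in I:q_{n+1}(q_n(y))<-p_{n+2}\}$.

The condition defining $Z_n$ reads $y^2<c+\delta_n-\sqrt{c+\delta_{n+1}+p_{n+2}}$, and $c+p=c^2$. Hence $Z_n$ is a possibly empty interval centered at $0$, with
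$$|Z_n|=\sqrt{2(u_n)_+/c}+O(\eta),\qquad u_n=2c\,\delta_n-\delta_{n+1}-\sum_{i\ge0}(-1)^i\Lambda^{-i-1}\delta_{n+2+i}.\tag{11}$$
The number $u_n$ measures the depth of the crisis. A constant sequence gives $u_n=\gamma_+\delta_n$, and an alternating one gives $u_n=\gamma_-\delta_n$.

### 4.3 Origin of the Delay

Starting from $\rho_0=\mu+m_0\nu$, we have
$$\rho_n=\mu+m_0P_{0,n}\nu+\sum_{k=1}^n\chi_{k,n},\qquad \chi_{k,n}=P_{k,n}(\Theta_{\delta_{k-1}}\mu-\mu).\tag{12}$$
Each disturbance $\chi_{k,n}$ has integral zero and norm $O(\zeta)$. The next lemma says that it is hidden from the mean field until its age is close to $\tau$. Afterwards it is a pure imbalance.

**Lemma 2.** *There is $\vartheta<1$ such that, for $j=n-k\le T$:*

(a) *if $j<\tau$, then $\big|\int y^2\chi_{k,n}\big|\le C\zeta\vartheta^{\tau-j}$;*

(b) *if $j\ge\tau$, then $\|\chi_{k,n}-M_n(\chi_{k,n})\nu\|\le C\zeta(\vartheta^{j-\tau}+\omega)$;*

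(c) *$\int_{Z_n}|\chi_{k,n}|\le C\zeta\omega$.*

*Proof.* For $1\le K\le\Lambda^{\tau/3}$, cut off the base and the tips of the spikes by setting
$$\mu'=\min\{(\mu-1/(K\zeta))_+,\ K/\zeta\}.$$
Then $\mu'$ is supported within $CK^2\eta$ of $S$, and $\operatorname{Var}\mu'\le CK/\zeta$. The base that was removed has variation $O(1/(K\zeta))$. The tips have mass $O(\zeta/K)$. So the function $\chi'_j=P_{k,k+j}(\Theta_{\delta_{k-1}}\mu'-\mu')$ satisfies
$$\|\chi_{k,k+j}-\chi'_j\|\le C\zeta/K,\qquad \|\chi'_j\|\le C\zeta.\tag{13}$$

By (3), fact (F) applies up to the age $j_1=\tau-\lceil2\log_\Lambda K\rceil-j_0$, where $j_0\ge0$ is a constant. For $j\le j_1$, the function $\chi'_j$ is a sum of three pieces. Each has integral zero and is supported away from $0$, in an interval of length $O(K^2\Lambda^{j-\tau})$.

At age $j_1$ it is supported near $p$, with variation at most $C\Lambda^{-j_1}K/\zeta\le CK^3\zeta$. For $j_1\le j\le T$, Lemma 1 therefore gives
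$$\chi'_j=m\nu+\psi'+\psi'',\qquad |m|\le C\zeta,\quad \|\psi'\|_w\le CK^3\zeta\theta^{j-j_1},\quad \|\psi''\|\le CK^3\zeta\omega^4.\tag{14}$$
We now choose $K$ separately for each claim.

(a) Take $K=\Lambda^{(\tau-j)/3}$. If $j\le j_1$, then $|\int y^2\chi'_j|\le C\zeta K^2\Lambda^{j-\tau}=C\zeta/K$, and (13) finishes the estimate. If $j>j_1$, then $\tau-j$ is bounded and the claim is trivial.

(b) Take $K=\max\{1,(\theta^{j-\tau}+\omega^4)^{-1/4}\}$. By (13) and (14),
$$\|\chi_{k,n}-m\nu\|\le C\zeta(\theta^{(j-\tau)/4}+\omega).$$
Since $M_n(\nu)=1+O(\zeta)$, we may replace $m$ by $M_n(\chi_{k,n})$.

(c) Take $K=1/\omega$. For $j\le j_1$, the function $\chi_j'$ vanishes on $Z_n$. For $j>j_1$, the terms $m\nu+\psi'$ contribute $O(K^3\zeta^2)$, because $|Z_n|=O(\zeta)$. This contribution, the norm of $\psi''$ and the error in (13) are all $O(\zeta\omega)$. $\square$

### 4.4 Response of the Mean Field

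**Proposition 1.** *Let $0\le\sigma\le\epsilon^2$ and $\rho_0=\mu+m_0\nu$, with $|m_0|\le\tau^3\zeta$. There are numbers $m_n$, equal to $m_0$ for $n\le0$, such that for $0\le n\le T$,*
$$Q_n=\bar Q-(-1)^nD\,m_{n-\tau}+O(\zeta),\tag{15}$$
$$m_{n+1}-m_n=-2(-1)^n\mu(0)\sqrt{2(u_n)_+/c}+O(\zeta/\tau),\tag{16}$$
$$\|\rho_n-\mu\|\le|m_0|+Cn\zeta.\tag{17}$$

*Proof.* First let $\sigma=0$. Then (17) follows from (12).

Define $m_{n+1}=m_n-2(-1)^n\rho_n(Z_n)$. By (12), Lemma 1 and Lemma 2(c),
$$\rho_n(Z_n)=\mu(0)|Z_n|+O(\eta+|m_0|T\zeta+T\zeta\omega).$$
Together with (9) and (11), this proves (16).

By (10), the sequence $(-1)^nM_{n+2}(\rho_{n+2})$ obeys the same recursion as $m_n$. Its increments are $O(\zeta)$, and $(-1)^nM_n(\rho_n)=m_0+O(\zeta)$ for $n\le2$. Hence
$$M_n(\rho_n)=(-1)^nm_n+O(\zeta).\tag{18}$$

Now integrate (12) against $y^2$. Summing the estimates of Lemma 2(a,b) gives
$$Q_n=\bar Q-D\Big[(-1)^nm_0+\sum_{k\le n-\tau}M_n(\chi_{k,n})\Big]+O(\zeta).$$
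This is (15) if $n\le\tau$.

Let $n'=n-\tau>0$. For $k\le n'-2$, identity (10) and Lemma 2(c) give
$$M_n(\chi_{k,n})=(-1)^\tau M_{n'}(\chi_{k,n'})+O(\tau\zeta\omega).$$
These errors sum to $O(\zeta)$ by (9), and the two remaining terms are themselves $O(\zeta)$. Finally, (12), (18) and $M_{n'}(\mu)=O(\zeta)$ give
$$\sum_{k\le n'}M_{n'}(\chi_{k,n'})=(-1)^{n'}(m_{n'}-m_0)+O(\zeta).$$
This proves (15).

If $\sigma>0$, apply the above to each realization $\delta_n+\sigma'\xi_n$ and average. The noise changes $u_n$ by $O(\epsilon^2)$. It therefore changes the square root in (16) by $O(\epsilon)=O(\zeta/\tau)$. $\square$

### 4.5 Loss of Memory under Weak Noise

Noise allows Proposition 1 to be restarted. Let $\bar P_{k,n}$ be the noise-averaged evolution, and put $n_0=2\tau^2$.

**Lemma 3.** *Let $\epsilon^{5/2}\le\sigma\le\epsilon^2$. For every $k$ and every probability measure $\rho$ on $I$, there is $m\in[-1,1]$ with*
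$$\|\bar P_{k,k+n_0}\rho-\mu-m\nu\|\le\epsilon^{1/11}.$$

*Proof.* It suffices to treat a point mass. Put $\ell=\epsilon^{0.9}$, and condition on all noise values except the first. After one step the law is uniform on an interval $J_1$ of length $2\sigma'$. Follow its images $J_j$, and stop at the first $j$ with
$$\operatorname{dist}(J_j,0)\le\max\{\ell,\ \tau^2|J_j|\}.$$

We first show that this happens by $j=\tau^2$. Let $\mathcal N$ be the $\epsilon^{1.9}$-neighborhood of $S$. The preimage of $S$ under $q$ in $I$ is $S\cup\{0\}$. We have $|q'|>3/2$ on $\mathcal N$, and $\eta\ll\epsilon^{1.9}\ll\ell^2$. So an orbit that avoids $[-\ell,\ell]$ cannot enter $\mathcal N$ from outside.

Outside $\mathcal N$ we have $C^{-1}\le w\le C/\epsilon$, and a shift of size $O(\eta)$ changes $w$ by a factor $1+o(1)$. Each step there expands the metric $w\,|dy|$ by at least $\sqrt\Lambda-o(1)>5/4$. Until the stop, therefore, $|J_j|\ge C^{-1}\sigma\epsilon(5/4)^j$. This is impossible for $j=\tau^2$.

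Before the stop, $\sum_i|J_i|/\operatorname{dist}(J_i,0)\le1$. So the logarithm of the density on $J_j$ has variation at most $1$. If $|J_j|\ge\ell$, the density itself has variation $O(1/\ell)$.

If $|J_j|<\ell$, then $|y|\le2\tau^2\ell$ on $J_j$. The stopping rule does not involve the next noise value, so we may leave that value free and condition on all the others. The next position is then uniform on an interval of length $2\sigma'$ within $C\tau^4\ell^2$ of $c$. By (F), fewer than $\tau$ further steps stretch this interval to a length of at least $C^{-1}\sigma/(\tau^4\ell^2)\ge\ell$. The density again has variation $O(1/\ell)$.

The process is thus a mixture of evolutions, each of which has a density of variation $O(1/\ell)$ at some time before $\tau^2+2\tau$ and follows a fixed sequence of maps afterwards. Discard the mass $O(\eta/\ell)$ outside $[-p,c]$ and apply Lemma 1. The total error is
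$$O\big((\theta^{\tau^2/2}+n_0\zeta)/\ell\big)=O(\tau^3\epsilon^{0.1}).\qquad\square$$

## 5 Formation of the Self-Consistent Delay Dynamics

We return to the coupled system of Section 3.

**Proposition 2.** *Let $n_1\le n_\epsilon$, and suppose that $|X_n|\le C_1$ for $n<n_1$. For indices up to and including $n_1$,*
$$X_n=X_*+O(1/\tau)\quad(n\le\tau),\qquad X_{n+1}-X_n=O(1/\tau),\tag{19}$$
$$X_{n'}-X_n=-\frac1\tau\sum_{k=n}^{n'-1}g(X_{k-\tau})+O(\tau^{-1/2})\qquad(\tau\le n\le n'\le n+\tau).\tag{20}$$
*The constants depend only on $s$, $X_*$ and $C_1$.*

*Proof.* Replace $\delta_n$ by $0$ for $n\ge n_1$. This leaves $\rho_0,\dots,\rho_{n_1}$ unchanged, and by (5) Section 4 applies. We have $m_0=O(\tau\zeta)$, and the error allowed in (6) changes $Q_n$ by $O(\zeta)$.

Consider first times up to $T$. Put $\tilde m_n=\gamma_-\kappa Dm_n/\eta$. Since $\zeta=\Gamma\kappa\tau$, Eqs. (15) and (16) become
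$$X_n=\tilde m_{n-\tau}+O(1/\tau),\qquad \tilde m_{n+1}-\tilde m_n=-\frac2\tau(-1)^n\sqrt{(u_n/\eta)_+}+O(\tau^{-2}).\tag{21}$$
As $u_n=O(\eta)$, this gives (19).

Insert (5) into (11). The weights in (11) decay exponentially, and $X_{n+i}-X_n=O(i/\tau)$. For $n\le n_1-\tau$, it follows that
$$u_n/\eta=s+(-1)^nX_n+O(1/\tau).$$
Adding two consecutive increments in (21) gives, for either parity of $n$,
$$\tilde m_{n+2}-\tilde m_n=-\frac2\tau g(X_n)+O(\tau^{-3/2}).$$
Since $g$ is $1/2$-Hölder, summation yields (20).

For later times in the noisy case, let $k$ be a multiple of $n_0$ with
$$\|\rho_k-\mu\|\le\tau^3\zeta.\tag{22}$$
This holds for $k=0$. Apply Lemma 3 to the positive and negative parts of $\rho_k-\mu$, and Lemma 1 to $\nu$. We obtain a number $m$, with $|m|\le\tau^3\zeta$, such that
$$\|\rho_n-\bar P_{k,n}(\mu+m\nu)\|\le C(\epsilon^{1/11}+n_0\zeta)\tau^3\zeta\le\zeta\qquad(n\ge k+n_0).$$
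So Proposition 1, restarted at time $k$, describes $\rho_n$ on the window $k+n_0\le n\le k+3n_0$.

If $k+n_0<n_1$, the hypothesis gives $|Q_{k+n_0}-\bar Q|\le C\tau\zeta$. Then (15) and (16) force $|m|\le Cn_0\zeta$. By (17), $\|\rho_{k+n_0}-\mu\|\le C\tau^2\zeta$, which is (22) at the next multiple of $n_0$.

By induction, (21) holds up to time $n_1$ on every window, each with its own sequence $\tilde m$. The windows overlap by more than $\tau$ steps. Hence (19), and then (20), follow as before. $\square$

## 6 Bifurcation of the Delay Equation

### 6.1 Limit Cycles and the Edges of the Tongue

Let $z=\max(0,-s)$. The function $g$ is odd, vanishes on $[-z,z]$, and is strictly increasing elsewhere. Put $G(x)=\int_0^xg$. For $E>0$, let $\Phi(E)$ be the positive root of $G=E$.

Following [15], consider
$$\dot U=-g(V),\qquad \dot V=g(U).\tag{23}$$
Each level set $G(U)+G(V)=E>0$ is a closed $C^1$ curve on which the field does not vanish. The motion on it is therefore unique up to a time shift. Let $4d(E)$ be its period.

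Symmetry under a quarter turn gives $V(t)=U(t-d)$ and $U(t-2d)=-U(t)$. So $U$ solves (7) when $d(E)=1$.

Write $b=\Phi(E)$, and for $|x|\le b$ define
$$\varphi(x)=\int_0^x\frac{dx'}{g(\Phi(E-G(x')))}.$$
For $x\ge0$, this is the time a coordinate takes to go from $0$ to $x$. On the level curve, therefore,
$$\varphi(|U|)+\varphi(|V|)\le d(E),\quad\text{with equality if }|U|,|V|\ge z.\tag{24}$$
In particular $d(E)=\varphi(b)+\varphi(z)\ge2z/g(b)$.

**Lemma 4.** *For $s\le0$, we have $d(E)=2|s|/v+\beta v$, where $v=(3E/2)^{1/3}$.*

*For $s>0$, we have $d(E)=\sqrt s\,d_1(Es^{-3/2})$, where $d_1$ is the function for $s=1$. It decreases strictly from $d_1(0+)=\pi/2$ to a positive minimum, and then increases strictly to infinity. We define $s_+=(\min d_1)^{-2}$.*

*Proof.* For $s\le0$, substitute $G(x)=\frac23(|x|-z)_+^{3/2}$ into $d=\varphi(b)+\varphi(z)$. The scaling for $s>0$ follows from the homogeneity of $g$ in $(s,x)$.

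Let $s=1$ and $k=\Phi'=1/(g\circ\Phi)$. The function $k$ is decreasing, and
$$d_1(E)=\int_0^Ek(e)k(E-e)\,de .$$
Near $0$ we have $k(e)\sim(2e)^{-1/2}$. For $e\ge e_1=G(1)=\frac43(\sqrt2-1)$ we have $k=1/v$, with $v=(2+3e/2)^{1/3}$. These facts give the limits at $0$ and $\infty$.

Since $k$ is locally absolutely continuous, so is $d_1$. Rescaling the integral to $[0,1]$ and differentiating gives, almost everywhere,
$$E\,d_1'(E)=J(E):=\int_0^E\lambda(e)k(E-e)\,de,\qquad \lambda=k+2ek'.$$
We show that $J$ changes sign exactly once.

* *The range $E<e_1$.* At $x=\Phi(e)$ we have $\lambda=(g^2-2Gg')/g^3$. The numerator vanishes at $0$ and has derivative $-2Gg''<0$ on $(0,1)$. So $\lambda<0$ on $(0,e_1)$, and $J<0$.

* *The range $E\ge2e_1$.* For $e>e_1$ we have $\lambda=1/(3v)+4/(3v^4)>0$. Since $k(E-e)$ increases with $e$,
$$J(E)\ge k(E-e_1)\int_0^E\lambda=k(E-e_1)\big(2Ek(E)-\Phi(E)\big)=k(E-e_1)\frac{v^3+3v-8}{3v}.$$
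Here $v^3=2+3E/2\ge4\sqrt2-2>3.6$ and $v>1.5$. So $J>0$.

* *The range $e_1<E\le2e_1$.* The part of $J$ from $e<e_1$ increases with $E$, because $\lambda<0$ there and $k$ decreases. The other part has derivative
$$\lambda(e_1+)k(E-e_1)+\int_0^{E-e_1}\lambda'(E-r)k(r)\,dr .$$
Now $\lambda(e_1+)>0.56$, $k(E-e_1)\ge1/\sqrt2$ and $\int_0^{e_1}k=1$, while $|\lambda'|<0.28$ beyond $e_1$. The derivative is thus positive, and $J$ is strictly increasing. $\square$

By Lemma 4, $d$ takes values below $1$ exactly when $s_-<s<s_+$. In that case let $E_s$ be the largest root of $d=1$, and let $W_s$ be the function $U$ on this level. For example, $W_0$ has amplitude $\beta^{-2}$. The lemma also gives three cases:

* If $0\le s\le s_H$, then $d<1$ on $(0,E_s)$.
* If $s<0$ or $s>s_H$, then $d>1$ for small $E$.
* If $s\notin[s_-,s_+]$, then $d>1$ everywhere.

### 6.2 Level Curves as Barriers

For a solution of (7), put $H(t)=G(X(t))+G(X(t-1))$. Then
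$$\dot H(t)=-g(X(t-1))\,\big[g(X(t))+g(X(t-2))\big].\tag{25}$$
Call a function *slow* if it never takes strictly alternating signs at three points of an interval of length $1$. This property passes to pointwise limits.

**Lemma 5.** *Let (7) hold on $[t-4,t]$, and let $H(t)=E>0$.*

(a) *If $H\le E$ on this interval, then $d(E)\le1$.*

(b) *If $H\ge E$ on this interval and $X$ is slow, then $d(E)\ge1$.*

*Proof.* Wherever $|X|<b$, the speed $|\frac{d}{dt}\varphi(X)|$ is at most $1$ in case (a) and at least $1$ in case (b). We use the symmetry $X\to-X$ freely.

(a) Suppose that $d>1$.

Assume first that $X(t')=b$ for $t'=t$ or $t'=t-1$. Then $|X(t'-1)|\le z$. Let $t_1$ be the first time after $t'-1$ with $X=b$. Since $\dot X>0$ at times approaching $t_1$ from the left, $X(t_1-1)\le-z$. The speed bound gives $1\ge\varphi(b)+\varphi(z)=d$, a contradiction.

So $|X(t)|$ and $|X(t-1)|$ both lie in $(z,b)$, and (24) is an equality. Opposite signs would again give $d\le1$, so we may take both values positive. Then
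$$\varphi(X(t-2))\ge\varphi(X(t-1))-1=d-1-\varphi(X(t))>-\varphi(X(t)).$$
Thus $X(t-2)>-X(t)$, and $\dot H(t)<0$ by (25). This contradicts $H\le H(t)$ before $t$.

(b) Suppose that $d<1$.

*Step 1: if $t'\in\{t,t-1\}$ and $H(t')=E$, then $|X(t')|<b$, and hence $g(X(t'-1))\neq0$.*

Otherwise, say $X(t')=b$, so that $|X(t'-1)|\le z$. In $[-z,z]$ we have $|\dot X|\ge g(b)$. So $X$ crosses $[-z,z]$ monotonically during an interval $[r,r']$ containing $t'-1$, of length at most $2z/g(b)<1$. Since $\dot X=0$ on $[r+1,t']$, we have $X(r+1)=b$.

A downward crossing would violate slowness. So $X(r)=-z$ and $\dot X(r)>0$, which gives $X(r-1)<0$. Also $X<-z$ just before $r$. By slowness, $X\le0$ on $[r-1,r]$. Hence $X$ is nondecreasing on $[r,r+1]$ and reaches $b$ only at $r+1$. The speed bound gives $d=\varphi(b)+\varphi(z)\ge1$, a contradiction.

*Step 2.* By Step 1 we may assume $g(X(t-1))>0$. From $\dot H(t)\le0$ we get $g(X(t))+g(X(t-2))\ge0$.

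If $g(X(t-2))>0$, put $t'=t$.

Otherwise $|g(X(t-2))|\le g(X(t))$. Then $H(t-1)\le H(t)$, so $H(t-1)=E$. Step 1 gives $g(X(t-2))<0$, and $\dot H(t-1)=0$ then gives $g(X(t-3))<0$. In this case put $t'=t-1$ and change the sign of $X$.

In either case $H(t')=E$, and both $X(t'-1)$ and $X(t'-2)$ exceed $z$. By slowness, $X\ge0$ on $[t'-2,t'-1]$. So $X$ is nonincreasing on $[t'-1,t']$, and strictly decreasing at first. By Step 1 it stays in $(-b,b)$ after $t'-1$. The speed bound and (24) give
$$1\le\varphi(X(t'-1))-\varphi(X(t'))\le d,$$
a contradiction. $\square$

Slowness will come from the following observation.

**(Z)** *Suppose a continuous function has no zero for $t\le1$, is $C^1$ for $t>1$, and satisfies $\dot X(t)X(t-1)<0$ at each zero. Then its zeros are more than $1$ apart, so it is slow.*

To see this, let $t<t'\le t+1$ be the first pair of consecutive zeros that are this close. There is no zero in $[t-1,t)$, and $X(t'-1)\neq0$. So $X(t-1)$ and $X(t'-1)$ have the same sign, and so do $\dot X(t)$ and $\dot X(t')$. This is impossible for consecutive simple zeros.

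The solution in Theorem 1 satisfies the hypothesis of (Z) as long as $H>0$.

## 7 Persistence and Coexistence of Collective Motions

We now prove Theorems 1 and 2. Let $X(t)$ be the solution in Theorem 1.

**Choice of barriers.** Since $d\to\infty$, we can choose $E_+$ with $d(E_+)>1$ and $H(t)<E_+$ for $t\le6$. Where Theorem 2 asserts a constant envelope, Section 6.1 lets us also require $d>1$ on all of $(0,E_+]$. In the bistable zones this uses that $|X_*|$ is small.

Where Theorem 2 asserts oscillation, take $E_+>E_s$. Choose also $E_-\in(0,E_s)$ such that $d<1$ on $[E_-,E_s)$ and $H(t)>E_-$ for $t\le6$. This is possible in both situations:

* For $0\le s\le s_H$, we only need $H>0$. At a first zero $t$ of $H$ we would have $X(t)=X(t-1)=0$. By (Z), $X$ has no zero in $[t-2,t-1)$. It is then strictly monotone on $[t-1,t]$, a contradiction.
* In the bistable zones, let $E_-$ minimize $d$. For large $|X_*|$ we have $X(t)=X_*+O(|X_*|^{1/2})$ for $t\le6$, so $H>E_-$ there.

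In all other cases put $E_-=-1$. By Lemma 5 and (Z), $E_-<H(t)<E_+$ for all $t$.

**Bounded rescaled times.** Put $X_n=X_*$ for $n<0$, and let $H_n=G(X_n)+G(X_{n-\tau})$. Let $n_1$ be the first time at which $H_n\notin(E_-,E_+)$, or $n_\epsilon$ if there is no such time up to $n_\epsilon$. Before $n_1$ we have $|X_n|\le\Phi(E_+)$, so Proposition 2 applies.

Interpolate $X_n$ linearly in $t=n/\tau$. The interpolants are bounded and uniformly Lipschitz. By (20), any limit of their translates solves (7) beyond the initial segment. Since (7) determines its solution by successive integration,
$$\max_{n\le\min(n_1,t_1\tau)}|X_n-X(n/\tau)|\to0 .$$
As $H(t)$ stays strictly between the barriers, $n_1/\tau\to\infty$. This proves Theorem 1.

**The limits are slow when $E_->0$.** Let $\hat X(t)$ be the average of the interpolant over $[t-\tau^{-1/4},t]$. It differs from the interpolant by $o(1)$, and it has no zero for $t\le1+\tau^{-1/4}$. From then until $n_1/\tau$, Eq. (20) gives
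$$\frac{d\hat X}{dt}(t)=-g(\hat X(t-1))+o(1)$$
uniformly. At a zero of $\hat X$ we have $G(\hat X(t-1))\ge E_--o(1)$. So (Z) applies to $\hat X$, and all limits of translates are slow.

**The barriers are never reached.** Suppose that $H_{n_1}\notin(E_-,E_+)$ along a sequence $\epsilon\to0$. Translate $n_1/\tau$ to $0$ and take a limit. We obtain a solution on $(-\infty,0]$ with $E_-\le H\le E_+$ and $H(0)\in\{E_-,E_+\}$. This contradicts Lemma 5. Hence $n_1=n_\epsilon$ for small $\epsilon$.

**Identification of the motion.** Take any sequence $\epsilon\to0$, with times $n\le n_\epsilon$ such that $n/\tau\to\infty$. Translate these times to $0$. A subsequence of the interpolants converges locally uniformly to a solution $Y$ on $(-\infty,0]$ with $E_-\le H\le E_+$. It suffices to show that every such $Y$ belongs to the family named in Theorem 2.

Let $\overline E$ and $\underline E$ be the supremum and infimum of $H$ along $Y$. Each is attained at time $0$ by a limit of translates of $Y$, to which Lemma 5 applies.

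If $d>1$ on $(0,E_+]$, part (a) forces $\overline E=0$. Then $g(Y)=0$, and $Y$ is a constant in $[-z,z]$.

In the oscillating cases we get $d(\overline E)\le1\le d(\underline E)$. So $\overline E\le E_s\le\underline E$, and $H\equiv E_s$. By (25),
$$g(Y(t))+g(Y(t-2))=0$$
wherever $g(Y(t-1))\ne0$. The remaining times form bounded intervals, possibly points, during which $Y(t-1)$ crosses $[-z,z]$ at speed $g(b)$. On each of them $Y(t)$ and $Y(t-2)$ are constants $\pm b$, so the identity extends by continuity.

Thus $(Y(t),Y(t-1))$ solves (23) on the level $E_s$, and $Y$ is a translate of $W_s$. This proves Theorem 2. $\square$

## 8 Summary and Discussions

The collective motion in the period-2 tongue is a delayed negative feedback. An imbalance $m$ between the bands opens a crisis of depth $\epsilon m$ in the more populated band. That band loses population at a rate of order $\sqrt{\epsilon m}$, and the mean field responds only $\tau$ steps later. The balance $m\asymp\tau\sqrt{\epsilon m}$ gives $m\asymp\epsilon\tau^2$, and Theorems 1 and 2 make this exact.

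For this tongue, the scaling question raised in [5] is answered by (8). The amplitude is not linear in $\epsilon$, and the deviation is a squared logarithm rather than a new exponent. The relation between width and amplitude proposed in [5] holds, and both edges are bistable. By (17) and (22), the distribution stays close to $\mu$ throughout, so the elements remain desynchronized. The scatter around the cycle seen in [5] is not excluded, but its size relative to the amplitude tends to zero with $\epsilon$.

A rough comparison with the published data can be made by hand. It plays no part in the proofs. Replacing $\mu_L$ by the arcsine density gives $\Gamma\approx0.32$, and hence $\tau=22$ at $\epsilon=0.0005$. The range $0\le s\le s_H$ then has width about $3\times10^{-6}$ in $a$, and the two bands trade roles every $2\tau=44$ steps. At this coupling, [5] reports a tongue of width $3.9\times10^{-6}$ and a slow spectral peak at a period of about $40$ steps.

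The results have three limitations.

1. Without noise, we control the motion for $\epsilon^{-1/6}$ steps, which is a diverging but finite number of periods. We have not optimized the exponent. An argument valid for every forcing sequence needs some time limit, because narrow periodic windows can eventually trap the population [14]. Whether the self-consistent forcing avoids this forever remains open.
2. The initial distribution must be near equilibrium in the sense of (6). In the quiescent states, nothing is claimed about motion of size $o(\Delta)$.
3. Only the period-2 tongue is treated. We expect the crises of other windows to give systems of delay equations with the same logarithmic scales, but this is not proved here.
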